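\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\sgrad}{sgrad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A necessary and sufficient criterion for conjugate points on the area-preserving diffeomorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the sufficient criteria of Misio{\l}ek and Preston for conjugate points along steady 2D Euler flows are special cases of one criterion which is also necessary. It holds for every smooth steady flow on every compact oriented surface, and it gives the exact asymptotic density of conjugate points. For flows with finitely many stagnation points, we derive from it an elliptic test which has no matching conditions across separatrices. As applications, we relate conjugate points to Arnold's stability criterion, and we show that every nonconstant spherical harmonic generates a geodesic with conjugate points. We also prove the conjecture of Drivas, Misio{\l}ek, Shi and Yoneda on Laplace eigenfunctions of rectangular tori, except for the single flow $\cos x+\cos y$ on the square torus, which remains undecided.
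\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a compact, connected, oriented Riemannian surface, with or without boundary, and let $\mu$ be its area form. Let $U$ be a smooth steady solution of the Euler equation on $M$, with vorticity $\omega$. Its flow $\eta(t)$ is a geodesic of the kinetic energy metric on the group of area-preserving diffeomorphisms. We say that $U$ \emph{has conjugate points} if $\eta(\tau)$ is conjugate to $\eta(0)$ for some $\tau>0$. Our aim is to decide when this happens, and how often.

Misio{\l}ek found conjugate points on the sphere \cite{M93} and on the flat torus \cite{M96}. His method on the torus, now called the M-criterion, tests the index form on a fixed vector field multiplied by a slowly varying function of time. It was applied to the stream functions $\cos mx\cos ny$ by Drivas, Misio{\l}ek, Shi and Yoneda \cite{DMSY} and by Preston \cite{P}. Le Brigant and Preston \cite{LP} then treated all $m,n\ge1$ on the square torus. The M-criterion is not necessary: it misses even the rigid rotation of the sphere.

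Preston \cite{P} obtained a second criterion by letting the test field drift along the streamlines. Suppose that $U=\sgrad f$, and take a cell of closed streamlines around a nondegenerate minimum of $f$. It carries polar coordinates, with $0\le r\le R$, in which $U=u(r)\partial_\theta$ and $\mu=\varphi(r)\,dr\wedge d\theta$. Let $E(r)$ and $G(r)$ be the $\theta$-averages of $|\partial_r|^2$ and $|\partial_\theta|^2$. Theorem 1 of \cite{P} says that $U$ has conjugate points if
\begin{equation}\label{preston}
I(\alpha,\xi)=\int_0^R \frac{G}{\varphi}\Big[\big((u-\alpha)\xi\big)'\Big]^2+\frac{E}{\varphi}(u-\alpha)^2\xi^2+\omega'(u-\alpha)\xi^2\,dr<0
\end{equation}
for some $\alpha\in\R$ and some $\xi$ with $\xi(0)=\xi(R)=0$. This uses one angular mode in one cell. It is not necessary either, since it fails for $\cos mx\cos ny$ \cite[Theorem 6]{P}. On finite-dimensional Lie groups, Le Brigant, Lichtenfelz and Preston \cite{LLP} have a necessary and sufficient condition when the adjoint action along the geodesic is bounded. For a fluid, any shearing of closed streamlines violates that assumption.

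We remove all of these restrictions. Let $\g$ be the space of smooth complex divergence-free vector fields tangent to $\partial M$. For $\alpha\in\R$ define a Hermitian form on $\g$ by
\begin{equation}\label{Qdef}
Q_\alpha(W)=\int_M |Z|^2+\omega\,\re\mu(W,\overline Z)\,d\mu,\qquad Z=[U,W]-i\alpha W.
\end{equation}
Its index $\ind Q_\alpha$ is the supremum of the dimensions of the subspaces on which it is negative definite. Let $N(T)$ be the number of conjugate times in $(0,T)$, counted with multiplicity. Unmarked norms are $L^2$ norms.

\begin{theorem}\label{main}
Let $U$ be any smooth steady Euler flow on $M$.
\begin{enumerate}
\item[(a)] $U$ has conjugate points if and only if $Q_\alpha(W)<0$ for some $\alpha\in\R$ and $W\in\g$. In that case the first conjugate time is at most $\pi\|W\|/\sqrt{-Q_\alpha(W)}$.
\item[(b)] We have
\begin{equation}\label{count}
\lim_{T\to\infty}\frac{N(T)}{T}=\sup_{T>0}\frac{N(T)}{T}=\frac1{2\pi}\int_\R\ind Q_\alpha\,d\alpha\in[0,\infty].
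\end{equation}
This number is positive as soon as there is one conjugate point.
\end{enumerate}
\end{theorem}

The M-criterion is the case $\alpha=0$ of (a), and \eqref{preston} is the case $W=\sgrad(\xi e^{i\theta})$. The proof is short. It adapts the decomposition into quasi-periodic fields that Bott \cite{Bott} used for iterates of a closed geodesic. A first consequence is that Preston's criterion is sharp under rotational symmetry.

\begin{corollary}\label{rotational}
Suppose $M$ is a disc or a sphere with metric $dr^2+\varphi(r)^2d\theta^2$, and $U=u(r)\partial_\theta$. Then $U$ has conjugate points if and only if \eqref{preston}, with $E=1$ and $G=\varphi^2$, holds for some $\alpha$ and some smooth $\xi$ vanishing at $0$ and $R$.
\end{corollary}

Without symmetry, the difficulty is to find test fields that cross from one cell to another, a problem raised in \cite[Section 6]{P}. We show that for small nonzero $\alpha$ the separatrices impose no constraint. Assume that
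\begin{equation}\label{hyp}
\begin{gathered}
U=\sgrad f,\quad f\text{ has finitely many critical points},\\
d\omega=\gamma\,df\ \text{ for a bounded function }\gamma.
\end{gathered}
\end{equation}
The last condition is automatic if $f$ is a Morse function, or if $\omega=\Omega(f)$ with $\Omega\in C^1$. Let $\Pi$ be the orthogonal projection in $L^2(M)$ onto the functions invariant under $\eta$. Thus $\Pi h$ is the time average of $h$ on each closed streamline. When $M$ has no boundary, $H^1_0(M)$ means $H^1(M)$.

\begin{theorem}\label{low}
Assume \eqref{hyp}. If some $h\in H^1_0(M)$ satisfies
\begin{equation}\label{lin}
\Q(h):=\int_M|\nabla h|^2+\gamma\,|h-\Pi h|^2\,d\mu<0,
\end{equation}
then $U$ has conjugate points.
\end{theorem}

For test fields with a stream function, the M-criterion is \eqref{lin} with the extra requirement that $h=\{f,g\}$ for a smooth $g$. The form $\Q$ was used by Lin \cite{Lin} to study linear instability. Khesin, Misio{\l}ek and Shnirelman \cite[Problem 19(b)]{KMS} ask how conjugate points are related to Arnold's stability criterion, and Theorem \ref{low} gives an implication in one direction.

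\begin{corollary}\label{arnold}
Assume \eqref{hyp}, with $M$ simply connected and $\gamma$ of one sign. If Arnold's second variation of the energy among isovortical fields takes both signs, then $U$ has conjugate points.
\end{corollary}

Preston \cite{P} showed that Arnold stable flows on a hyperbolic disc can have conjugate points. Example \ref{planar} shows that this happens in convex plane domains too.

The method of Theorem \ref{low} also produces conjugate points from a symmetry of $M$ which the flow does not share, even when $\Q\ge0$.

\begin{theorem}\label{killing}
Suppose $\Delta f=\Omega(f)$, where $\Omega$ is smooth and $\Omega'<0$, and suppose $f$ has finitely many critical points. Then $\sgrad f$ has conjugate points in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is the round sphere;
\item[(b)] $M$ is a flat torus and some closed streamline is not contractible.
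\end{enumerate}
\end{theorem}

Our main application concerns Kolmogorov flows in the sense of \cite{DMSY}, whose stream functions are arbitrary Laplace eigenfunctions on a rectangular torus. The unidirectional ones, $f=A\cos(k_1x+k_2y+c)$, have constant pressure and hence no conjugate points \cite{M93}. It is conjectured in \cite[Section 1]{DMSY} that all the others do have them.

\begin{theorem}\label{kolmogorov}
Let $f$ be a nonconstant real Laplace eigenfunction on a flat rectangular torus. Exclude the case in which, up to scaling and translation, $f=\cos x+\cos y$ on $(\R/2\pi\Z)^2$. Then $\sgrad f$ has conjugate points if and only if $f$ is not unidirectional.
\end{theorem}

Thus the conjecture holds in full on every rectangular torus that is not square. On the square torus we have not been able to decide the one excluded flow; Example \ref{first} explains why our tests miss it. On the sphere there is no exception.

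\begin{theorem}\label{sphere}
On the round sphere, every nonzero zonal flow $u(r)\partial_\theta$ has conjugate points. So does $\sgrad f$ for every nonconstant real spherical harmonic $f$.
\end{theorem}

Suri \cite{Suri} applied the M-criterion to the basis harmonics $Y_{lm}$ with $m\neq0$, other than $Y_{1,\pm1}$ and $Y_{2,\pm1}$. That criterion never holds for zonal flows on the round sphere \cite{TY}.

Section \ref{background} fixes the notation, and Section \ref{separatrices} proves an approximation lemma. Theorem \ref{main} and Corollary \ref{rotational} are proved in Section \ref{mainproof}, and the low-frequency results in Section \ref{lowproof}. Sections \ref{torusproof} and \ref{sphereproof} treat the torus and the sphere. Section \ref{examples} contains examples, and the Appendix contains one computation needed for Theorem \ref{kolmogorov}.

\section{Background}\label{background}

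For a smooth curve $Y\colon[0,T]\to\g$, set
\begin{equation}\label{index}
I_T(Y)=\int_0^T\!\!\int_M|Z|^2+\omega\,\re\mu(Y,\overline Z)\,d\mu\,dt,\qquad Z=\partial_tY+[U,Y].
\end{equation}
We use two published facts.
\begin{enumerate}
\item For real $Y$ with $Y(0)=Y(T)=0$, the quantity $I_T(Y)$ is the Riemannian index form of the field $Y\circ\eta$ \cite[Lemma 7]{P}.
\item The index of $I_T$ on such fields is finite and equals $N(T)$. This is the Morse index theorem of Misio{\l}ek and Preston \cite{MP}, as stated for compact surfaces in \cite[Section 2]{DMSY}. It rests on the Fredholm property of the exponential map, proved in \cite{EMP} and, with boundary, in \cite{BMP}.
\end{enumerate}
Since $I_T(Y)=I_T(\re Y)+I_T(\im Y)$, passing to complex fields and complex dimensions does not change the index.

Our sign conventions are those of \cite{P}: $\mu(X,\sgrad g)=dg(X)$ and $df\wedge dg=\{f,g\}\mu$. Suppose $U=\sgrad f$. Then $\omega=\Delta f$, and $Lg:=\{f,g\}$ is the derivative of $g$ along $U$. For a smooth complex function $g$ vanishing on $\partial M$, we abbreviate $Q_\alpha(\sgrad g)$ to $Q_\alpha(g)$. Integration by parts gives $\int\omega\{g,\bar h\}\,d\mu=\int\bar h\{\omega,g\}\,d\mu$ when $h$ vanishes on $\partial M$, and so
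\begin{equation}\label{stream}
Q_\alpha(g)=\int_M|\nabla h|^2+\re\big(\bar h\,\{\omega,g\}\big)\,d\mu,\qquad h=Lg-i\alpha g.
\end{equation}
In a cell, take $g=\xi e^{i\theta}$ with $\xi\in C_c^\infty(0,R)$ real. Then $h=i(u-\alpha)g$ and $\{\omega,g\}=i\omega'g/\varphi$, which gives $Q_\alpha(g)=2\pi I(\alpha,\xi)$.

Under \eqref{hyp} we have $\{\omega,g\}=\gamma Lg$. The function $\gamma$ is invariant under the flow, because $f$ and $\omega$ are. Invariant functions are orthogonal to the range of $L$. Hence for smooth $g,g_1,g_2$ and invariant $\phi\in L^2$,
\begin{equation}\label{skew}
\Pi Lg=0,\qquad\int_M\gamma\,\phi\,Lg\,d\mu=0,\qquad\int_M\gamma\,(g_1Lg_2+g_2Lg_1)\,d\mu=0.
\end{equation}
If $\gamma\le0$ and $\sigma=Lg$, then expanding $\int\gamma|h-\Pi h-\sigma|^2d\mu\le0$ gives
\begin{equation}\label{dual}
\Q(h)\le\int_M|\nabla h|^2+2\gamma\re(\bar h\sigma)-\gamma|\sigma|^2\,d\mu .
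\end{equation}

\section{Approximation across separatrices}\label{separatrices}

The kernel and the range of $L$ span a dense subspace of $L^2$. We need the same statement in $H^1$, for smooth functions. The obstructions to it are carried by separatrices, and the next proof shows that they have infinite energy.

\begin{lemma}\label{density}
Suppose $U=\sgrad f$ and $f$ has finitely many critical points. Consider the functions $\phi+L\chi$, where $\phi$ and $\chi$ are smooth, real, and compactly supported in the interior of $M$, and $L\phi=0$. These functions are dense in the real space $H_0^1(M)$.
\end{lemma}

\begin{proof}
Let $\nu$ be a bounded functional on $H^1_0(M)$ which annihilates all such functions. We regard $\nu$ as a distribution in the interior of $M$, and show that it vanishes.

\emph{Closed orbits.} An interior closed orbit has an annular neighborhood filled by closed orbits, with a smooth period function $P$. If $\psi$ is smooth and compactly supported in this annulus, then so are
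$$\phi=\frac1P\int_0^P\psi\circ\eta(t)\,dt\qquad\text{and}\qquad\chi=\frac1P\int_0^Pt\,(\psi-\phi)\circ\eta(t)\,dt.$$
We have $L\phi=0$ and $\psi=\phi+L\chi$, so $\nu$ vanishes on the annulus. In particular $\nu$ is supported in the union $\Sigma$ of the finitely many critical level sets of $f$.

\emph{Separatrices.} Let $\Gamma\subset\Sigma$ be an interior orbit which is neither closed nor a point. Each of its points has a flow box with coordinates $(s,t)$, in which $U=\partial_t$ and $\Sigma=\{s=0\}$. There $\nu$ is independent of $t$ and supported on $s=0$. It is therefore a finite combination of the functionals $\psi\mapsto\int\partial_s^j\psi(0,t)\,dt$. Boundedness on $H^1$ leaves only $j=0$. Thus
\begin{equation}\label{line}
\nu(\psi)=c\int_\Gamma\psi\,dt
\end{equation}
in these boxes, with a single constant $c$ because $\Gamma$ is connected.

We claim that $c=0$. Since $\Gamma$ is not a circle, there are points $p_j\in\Gamma$ converging to a critical point $p$. Work in a chart at $p$, extending $f$ smoothly across $\partial M$ if $p\in\partial M$. Let $S_j$ be the square centered at $p_j$, with side $\varepsilon|df(p_j)|$ and with one axis tangent to $\Gamma$. Fix $\varepsilon>0$ so small, in terms of the $C^2$ norm of $f$, that
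$$|df-df(p_j)|\le\tfrac1{10}|df(p_j)|\qquad\text{on }S_j.$$
The level set through $p_j$ then meets $S_j$ in a single regular arc, which must be part of $\Gamma$. For large $j$ the square meets no other critical level. It also misses $\partial M$, which near $p$ is either absent or contained in the level set of $p$. So \eqref{line} holds in $S_j$.

Take a nonnegative bump function on the unit square, equal to $1$ near the center, and move it to $S_j$ by a similarity to obtain $\psi_j$. The Dirichlet integral is scale invariant and the supports shrink to a point. Hence $\psi_j\to0$ weakly in $H^1_0$, and $\nu(\psi_j)\to0$. On the other hand, the speed $|U|$ on $S_j$ is comparable to the side of $S_j$, so $\int_\Gamma\psi_j\,dt$ is bounded away from zero. Thus $c=0$.

\emph{Critical points.} We have shown that $\nu$ is supported in a finite set. Points have zero $H^1$ capacity in two dimensions, so $\nu=0$.
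\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{rotational}}\label{mainproof}

\begin{proof}[Proof of Theorem \ref{main}]
Negative definiteness on a finite-dimensional subspace is an open condition in $\alpha$. Hence $\ind Q_\alpha$ is lower semicontinuous. It is therefore measurable, and its integral is positive unless it vanishes identically.

Fix $T>0$ and $\vartheta\in[0,2\pi/T)$, and put $\alpha_j=\vartheta+2\pi j/T$ for $j\in\Z$. A smooth curve with $Y(T)=e^{-i\vartheta T}Y(0)$ has Fourier coefficients
$$W_j=\frac1T\int_0^Te^{i\alpha_jt}Y(t)\,dt\in\g.$$
Integration by parts shows that the coefficients of $\partial_tY+[U,Y]$ are $[U,W_j]-i\alpha_jW_j$. By Parseval's identity,
\begin{equation}\label{parseval}
I_T(Y)=T\sum_jQ_{\alpha_j}(W_j).
\end{equation}

\emph{Upper bound.} A curve vanishing at both ends satisfies \eqref{parseval} for every $\vartheta$. Suppose that $\sum_j\ind Q_{\alpha_j}$ is finite, and for each $j$ choose a negative definite subspace $V_j$ of $Q_{\alpha_j}$ of maximal dimension. The form $Q_{\alpha_j}$ is nonnegative on the $Q_{\alpha_j}$-orthogonal complement of $V_j$. So $I_T\ge0$ on a subspace of codimension at most $\sum_j\dim V_j$. In all cases, then, $N(T)\le\sum_j\ind Q_{\alpha_j}$. Averaging over $\vartheta$ gives
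\begin{equation}\label{upper}
N(T)\le\frac T{2\pi}\int_\R\ind Q_\alpha\,d\alpha.
\end{equation}

\emph{Lower bound.} Let $V\subset\g$ be finite-dimensional. The form $Q_\alpha|_V$ is positive definite for large $|\alpha|$. Consider the finite sums $Y=\sum_je^{-i\alpha_jt}W_j$, with each $W_j$ in a maximal negative definite subspace of $Q_{\alpha_j}|_V$. By \eqref{parseval}, $I_T$ is negative definite on this space. The condition $Y(0)=0$ has codimension at most $\dim V$, and it implies $Y(T)=0$. Thus $N(T)\ge\sum_j\ind(Q_{\alpha_j}|_V)-\dim V$. Averaging over $\vartheta$ again, we get
$$\liminf_{T\to\infty}\frac{N(T)}T\ge\frac1{2\pi}\int_\R\ind(Q_\alpha|_V)\,d\alpha.$$
Let $V$ run through an increasing sequence whose union is $C^1$-dense in $\g$. Then $\ind(Q_\alpha|_V)$ increases to $\ind Q_\alpha$ for each $\alpha$. Monotone convergence and \eqref{upper} give \eqref{count}.

The equivalence in (a) and the last assertion of (b) follow from \eqref{count} and the first paragraph. Finally, for $Y=\sin(\pi t/T)e^{-i\alpha t}W$ the terms containing $\sin\cdot\cos$ integrate to zero, and
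$$I_T(Y)=\frac T2\Big(Q_\alpha(W)+\frac{\pi^2}{T^2}\|W\|^2\Big).$$
This gives the bound on the first conjugate time.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rotational}]
Sufficiency is Preston's result. For necessity, Theorem \ref{main} gives $\alpha$ and $W$ with $Q_\alpha(W)<0$. Since $M$ is simply connected, $W=\sgrad g$ with $g$ vanishing on $\partial M$. Write $g=\sum_kg_k(r)e^{ik\theta}$ and $h_k=(ku-\alpha)g_k$. Formula \eqref{stream} becomes
$$Q_\alpha(g)=2\pi\sum_k\int_0^R\varphi|h_k'|^2+\frac{k^2}{\varphi}|h_k|^2+k\omega'(ku-\alpha)|g_k|^2\,dr.$$
The term $k=0$ is nonnegative. For $k\ne0$ we have $g_k(0)=g_k(R)=0$. Replacing $k^2/\varphi$ by $1/\varphi$ shows that the $k$th integral is at least
$$k^2I(\alpha/k,\re g_k)+k^2I(\alpha/k,\im g_k).$$
One of these values of $I$ must be negative.
\end{proof}

\section{Proofs of Theorems \ref{low} and \ref{killing} and Corollary \ref{arnold}}\label{lowproof}

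\begin{proof}[Proof of Theorem \ref{low}]
We may take $h$ real. The form $\Q$ is continuous on $H^1_0$, so by Lemma \ref{density} we may also take $h=\phi+L\chi$ as in that lemma. Then $h-\Pi h=L\chi$. For $\alpha\ne0$ put $g=\chi+i\phi/\alpha$, so that $Lg=L\chi$ and $Lg-i\alpha g=h-i\alpha\chi$. By \eqref{stream} and \eqref{skew},
$$Q_\alpha(g)=\|\nabla h\|^2+\alpha^2\|\nabla\chi\|^2+\int_M\gamma\,hL\chi\,d\mu=\Q(h)+\alpha^2\|\nabla\chi\|^2.$$
This is negative for small $\alpha\neq0$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{arnold}]
Let $g$ be real and zero on $\partial M$. Arnold's second variation in the direction $\sgrad g$ is
$$\mathcal A(g)=\int_M|\nabla h|^2+\gamma(Lg)^2\,d\mu,\qquad\text{where }\Delta h=\{\omega,g\},\quad h|_{\partial M}=0;$$
see \cite[Chapter II]{AK}. If $\gamma\ge0$, then $\mathcal A\ge0$. So under our hypotheses $\gamma\le0$, and $\mathcal A(g)>0$ for some $g$. Since $\int\gamma hLg\,d\mu=-\|\nabla h\|^2$, inequality \eqref{dual} gives $\Q(h)\le-\mathcal A(g)<0$.
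\end{proof}

\begin{proof}[Proof of Theorem \ref{killing}]
We first find a Killing field $K$ and a smooth real function $v$ with
\begin{equation}\label{moment}
Lv=Kf\not\equiv0.
\end{equation}
On the sphere, some rotation field $K$ moves the nonconstant function $f$, and we choose $v$ with $K=-\sgrad v$.

On the torus, let $e=(e_1,e_2)$ be the lattice vector representing a noncontractible closed streamline, and let $K=e_1\partial_x+e_2\partial_y$. Then $Kf\not\equiv0$, since otherwise $f$ would have a curve of critical points. The closed form $\beta_0=e_1\,dy-e_2\,dx$ satisfies $\beta_0(U)=Kf$. On a thin annulus of streamlines around the given one, put $\beta_1=\rho(f)\,df$ for a nonnegative bump function $\rho$, and extend $\beta_1$ by zero. The cohomology class of $\beta_1$ is nonzero, because the annulus does not separate the torus. Both classes vanish on $e$, so $\beta_0-c\beta_1=dv$ for some constant $c$ and some function $v$. Since $\beta_1(U)=0$, we obtain \eqref{moment}.

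Put $\psi=Kf$ and $\gamma=\Omega'(f)$. Applying $K$ to $\Delta f=\Omega(f)$ gives $\Delta\psi=\gamma\psi$. For $\phi,\chi$ as in Lemma \ref{density}, set
$$g=v-\phi+i\alpha\chi,\qquad w=v-\phi-L\chi.$$
Then $Lg=\psi+i\alpha L\chi$ and $Lg-i\alpha g=\psi+\alpha^2\chi-i\alpha w$. By \eqref{stream},
$$Q_\alpha(g)=\|\nabla(\psi+\alpha^2\chi)\|^2+\alpha^2\|\nabla w\|^2+\int_M\gamma\big(\psi^2+\alpha^2\chi\psi-\alpha^2wL\chi\big)\,d\mu.$$
The equation for $\psi$ gives $\|\nabla\psi\|^2=-\int\gamma\psi^2$ and $\langle\nabla\psi,\nabla\chi\rangle=-\int\gamma\chi\psi$. Moreover $-\int\gamma\chi\psi=\int\gamma(v-\phi)L\chi$ by \eqref{skew}. Therefore
\begin{equation}\label{second}
Q_\alpha(g)=\alpha^2\Big(\|\nabla w\|^2+\int_M\gamma(L\chi)^2\,d\mu\Big)+\alpha^4\|\nabla\chi\|^2.
\end{equation}
By Lemma \ref{density} we can let $w\to0$ in $H^1$. Then $L\chi=(1-\Pi)(v-w)$ tends to $v-\Pi v$ in $L^2$, and this limit is nonzero by \eqref{moment}. As $\gamma<0$, some choice of $\phi,\chi$ makes the coefficient of $\alpha^2$ in \eqref{second} negative. Now take $\alpha\neq0$ small and apply Theorem \ref{main}.
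\end{proof}

\section{Proof of Theorem \ref{kolmogorov}}\label{torusproof}

We rescale so that $\Delta f=-f$, and replace integrals by averages over the torus. Write
$$f=\sum_{k\in\K}c_ke_k,\qquad e_k=e^{i(k_1x+k_2y)},\qquad p_k=|c_k|^2>0.$$
Here $\K=-\K$ is a set of unit vectors in the dual lattice $a\Z\times b\Z$, and $p_{-k}=p_k$. Throughout this section $f$ is not unidirectional, so $\K$ spans $\R^2$.

We first check \eqref{hyp} by a standard Newton polygon argument. See \cite{BR} for a related use of the convexity of the circle of frequencies.

\begin{lemma}\label{finite}
The function $f$ has finitely many critical points.
\end{lemma}

\begin{proof}
Otherwise, by B\'ezout's theorem, $f_x$ and $f_y$ have a common factor $\Psi$ which is not a monomial, as Laurent polynomials in $e^{iax}$ and $e^{iby}$. Choose a nonzero linear functional $\ell$ whose maximum over the exponents of $\Psi$ is attained at least twice. Define the leading part of a Laurent polynomial to be the sum of its terms that maximize $\ell$. Leading parts multiply, and the leading part of $\Psi$ is not a monomial.

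The maximum of $\ell$ on $\K$ is positive. So it is attained at one point $k$, or at two linearly independent points $k,l$. Choose a vector $e$ with $e\cdot k\ne0$, and in the second case with $e\cdot l=0$. The leading part of $e\cdot\nabla f$ is then a monomial. This is impossible, since $\Psi$ divides $e\cdot\nabla f$.
\end{proof}

From now on we assume that $U$ has no conjugate points, and we show that $f$ is the excluded flow. By Theorem \ref{killing}, every closed streamline is contractible. By Theorem \ref{low}, $\Q\ge0$. Since $\gamma=-1$, inequality \eqref{dual} gives
\begin{equation}\label{T0}
2\re\langle h,\sigma\rangle\le\|\nabla h\|^2+\|\sigma\|^2
\end{equation}
for all smooth complex $h$ and all $\sigma=Lg$. Taking $h=-\Delta^{-1}\sigma$, we get in terms of Fourier coefficients
\begin{equation}\label{fourier}
\sum_{j\ne0}\big(|j|^{-2}-1\big)|\hat\sigma_j|^2\le0.
\end{equation}

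Put $k\times l=k_1l_2-k_2l_1$ and
$$R_1=\sum_kp_kk_2^2,\qquad R_2=\sum_kp_kk_1^2,\qquad S=\sum_{k,l}p_kp_l(k\times l)^4.$$
Both $R_1$ and $R_2$ are positive, and
\begin{equation}\label{Sbound}
S\le\sum_{k,l}p_kp_l(k\times l)^2=2R_1R_2-2\Big(\sum_kp_kk_1k_2\Big)^2\le2R_1R_2.
\end{equation}
For $2\le d\le\infty$ define
$$\Phi_d(s)=\Big(1-3\big(1-\tfrac1d\big)s\Big)\big(1+\sqrt{1-s}\,\big)^2.$$
On $[0,\frac14]$ this function is positive, decreasing and log-concave.

\begin{lemma}\label{tests}
Let $t\in a\Z$ with $0<t\le1$, and suppose at most $d$ elements of $\K$ have $k_2\ne0$. Then
\begin{equation}\label{T1}
\sum_{k_2\ne0}p_k\,\frac{k_2^2\,(4k_1^2-1-t^2)}{(1+t^2)^2-4t^2k_1^2}\le0
\end{equation}
and
\begin{equation}\label{T2}
\Phi_d(t^2)\,R_1^2\le S.
\end{equation}
The same statements hold with the two axes exchanged.
\end{lemma}

\begin{proof}
For $g=e^{itx}$ we have $\sigma=t\sum_kk_2c_ke_{k+(t,0)}$. So \eqref{fourier} reads
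$$\sum_{k_2\ne0}p_kk_2^2\Big(\frac1{1+t^2+2tk_1}-1\Big)\le0.$$
Averaging the terms for $k$ and $-k$ gives \eqref{T1}, in which the denominators are positive.

Next let $U_1=-f_y$ be the first component of $U$, so that $\|U_1\|^2=R_1$. The function $w=LU_1$ is real and has mean zero. In \eqref{T0} take
$$g=U_1e^{itx},\qquad\sigma=(w+itU_1^2)e^{itx},\qquad h=(\beta w+iR_1/t)e^{itx},$$
with $\beta$ real. Then
\begin{gather*}
\re\langle h,\sigma\rangle=\beta\|w\|^2+R_1^2,\qquad\|\sigma\|^2=\|w\|^2+t^2\|U_1^2\|^2,\\
\|\nabla h\|^2=\beta^2\big(\|\nabla w\|^2+t^2\|w\|^2\big)+R_1^2.
\end{gather*}
The choice $\beta=1/(1+\sqrt{1-t^2})$ solves $t^2\beta^2-2\beta+1=0$. It cancels the terms in $\|w\|^2$ and leaves
\begin{equation}\label{quartic}
R_1^2-t^2\|U_1^2\|^2\le\beta^2\|\nabla w\|^2.
\end{equation}

To evaluate these norms we use Zygmund's observation \cite{Z} that a nonzero sum of two unit vectors determines the two vectors. It gives
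$$\|U_1^2\|^2=3R_1^2-3\sum_k(p_kk_2^2)^2\le3\big(1-\tfrac1d\big)R_1^2.$$
We also have $w=i\sum(l_2-k_2)(k\times l)c_kc_le_{k+l}$, summed over unordered pairs with $l\ne\pm k$. Hence
$$\|\nabla w\|^2=\sum_{k,l}p_kp_l(k\times l)^2(k_2-l_2)^2(1+k\cdot l).$$
Averaging over $l$ and $-l$ replaces $(k_2-l_2)^2(1+k\cdot l)$ by $k_2^2+l_2^2-2(k\cdot l)k_2l_2$. For unit vectors this equals $(k\times l)^2$. Thus $\|\nabla w\|^2=S$, and \eqref{quartic} gives \eqref{T2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kolmogorov}]
Unidirectional flows have no conjugate points \cite{M93}. For the others we keep the assumptions above, and separate two cases.

\medskip
\noindent\textbf{Case 1:} each of $|k_1|$ and $|k_2|$ takes at least two nonzero values on $\K$.

Then $a,b\le\frac12$, and we may assume $a\le b$. Multiply \eqref{T2} for the two axes and use \eqref{Sbound}. This gives
\begin{equation}\label{product}
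\Phi_d(a^2)\,\Phi_d(b^2)\le4\qquad\text{whenever }|\K|\le d.
\end{equation}
If some $|k_2|\ge3b$, then $a^2\le b^2\le\frac19$. This contradicts \eqref{product}, because $\Phi_\infty(\frac19)>2.5$. So the nonzero values of $|k_2|$ are exactly $b$ and $2b$, and there are integers $m_1>m_2\ge0$ with
$$m_1^2a^2+b^2=m_2^2a^2+4b^2=1.$$

Suppose $(1,0)\in\K$. Then $a=1/m_0$ for an integer $m_0>m_1$, and $|\K|\le10$. From $3m_0^2=4m_1^2-m_2^2\le4(m_0-1)^2$ we get $m_0\ge8$. But $\Phi_{10}(\frac1{64})\Phi_{10}(\frac14)>3.8\cdot1.1>4$, which contradicts \eqref{product}.

So $(1,0)\notin\K$. Then $|\K|\le8$, and $m_2\ge1$ because $|k_1|$ takes two nonzero values. If $m_1\ge3$, then $a^2\le\frac1{10}$ and $b^2\le(1-a^2)/4$. The log-concave function $\Phi_8(s)\Phi_8(\frac{1-s}4)$ attains its minimum on $[0,\frac1{10}]$ at an endpoint, and
$$\Phi_8(0)\Phi_8(\tfrac14)>4\cdot1.19,\qquad\Phi_8(\tfrac1{10})\Phi_8(\tfrac9{40})>2.8\cdot1.44>4.$$
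Again \eqref{product} fails.

There remains $(m_1,m_2)=(2,1)$, where $a^2=b^2=\frac15$. In \eqref{T1} with $t=a$, the coefficient of $p_k$ is $\frac12$ if $k_1^2=\frac45$, and $-\frac14$ if $k_1^2=\frac15$. Adding the same inequality for the other axis gives $\frac14\sum_kp_k\le0$. So Case 1 cannot occur.

\medskip
\noindent\textbf{Case 2:} after exchanging the axes if necessary, $|k_2|$ takes just one nonzero value $\delta$.

Let $\kappa=\sqrt{1-\delta^2}$, so that $\kappa\in a\Z$ and $\delta\in b\Z$. After a translation,
$$f=A\cos x+\re\big(\rho(x)e^{i\delta y}\big),\qquad\rho(x)=Be^{i\kappa x}+Ce^{-i\kappa x}.$$
Here $A\ge0$, and we take $C=0$ if $\kappa=0$.

If $\kappa^2>\frac13$, every term of \eqref{T1} with $t=\kappa$ is positive. Hence $\kappa^2\le\frac13$ and $\delta^2\ge\frac23$. If $A=0$, then $\kappa\neq0$, and the same argument on the other axis with $t=\delta$ gives a contradiction. So $A>0$, and $a=1/m_0$ for a positive integer $m_0$.

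On the circle $x=j\pi$, the range of $f$ is the interval with center $(-1)^jA$ and radius $|\rho(j\pi)|$. If two consecutive intervals were disjoint, a regular level set would separate the two circles in the annulus between them. It would then contain a noncontractible closed streamline. Therefore $2A\le|\rho(j\pi)|+|\rho((j+1)\pi)|$, and so
$$2A^2\le|\rho(j\pi)|^2+|\rho((j+1)\pi)|^2.$$
We average this over $j$. When $0<\kappa<1$ the mean of $e^{2\pi i\kappa j}$ is zero, so in all cases
\begin{equation}\label{balance}
A^2\le|B|^2+|C|^2.
\end{equation}

Now $R_1=\frac12\delta^2(|B|^2+|C|^2)$, and by \eqref{balance}
$$S=\tfrac12\delta^4A^2\big(|B|^2+|C|^2\big)+\tfrac12(2\kappa\delta)^4|BC|^2\le(2+8\kappa^4)R_1^2.$$
So \eqref{T2} gives $\Phi_d(1/m_0^2)\le2+8\kappa^4$, where $d=4$ if $\kappa>0$ and $d=2$ if $\kappa=0$.

Suppose $\kappa>0$, so that $m_0\ge2$. We cannot have $m_0\ge4$, because $\Phi_4(\frac1{16})>3.3>2+\frac89$. If $m_0=3$, then $\kappa=\frac13$, but $\Phi_4(\frac19)>2.8>2+\frac8{81}$. If $m_0=2$, then $\kappa=\frac12$, and the frequencies lie on a regular hexagon. The Appendix shows that \eqref{fourier} and \eqref{balance} are then incompatible.

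Hence $\kappa=0$, and after another translation $f=A\cos x+B\cos y$ with $B>0$. Applying \eqref{balance} to both axes gives $A=B$. Since $\Phi_2(\frac14)>2.1$, we must have $m_0=1$. Thus $a=1$, and by symmetry $b=1$. This is the excluded flow.
\end{proof}

\section{Proof of Theorem \ref{sphere}}\label{sphereproof}

We begin with the analogue of Lemma \ref{finite}.

\begin{lemma}\label{zonal}
A nonconstant real spherical harmonic with infinitely many critical points is zonal about some axis.
\end{lemma}

\begin{proof}
Let $F(x,y,z)$ be the corresponding homogeneous harmonic polynomial, of degree $n$, and let $K_1,K_2,K_3$ be the rotation fields. The polynomials $K_iF$ have infinitely many common zeros in $\mathbb{CP}^2$. So they have a common homogeneous factor $\Psi$ of degree $d\ge1$. The curve $\Psi=0$ meets the conic $x^2+y^2+z^2=0$, on which the real rotations act transitively. In the coordinates $\zeta_\pm=x\pm iy$ and $z$, we may therefore assume that $\Psi$ vanishes at the point $\zeta_-=z=0$.

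Give $\zeta_+,\zeta_-,z$ the weights $1,-1,0$, and put $\varrho^2=\zeta_+\zeta_-+z^2$. For $0\le j\le n$, the harmonic polynomials of degree $n$ and weight $j$ are the multiples of
$$Y_j=\zeta_+^j\,\varrho^{\,n-j}P_n^{(j)}(z/\varrho),$$
where $P_n$ is the Legendre polynomial. Suppose $F$ is not zonal. Since $F$ is real, its highest weight $m$ is at least $1$. The weight operator and the lowering operator are complex combinations of the $K_i$. Applied to $F$, they give polynomials whose highest weight parts are nonzero multiples of $Y_m$ and $Y_{m-1}$. So the highest weight part of $\Psi$ divides both $Y_m$ and $Y_{m-1}$.

The roots of $P_n^{(j)}$ are simple and lie in $(-1,1)$. Apart from $\zeta_+$, the irreducible factors of $Y_j$ are the quadrics $z^2-s^2\varrho^2$ for the positive roots $s$, together with $z$ if $0$ is a root. Since $P_n^{(m)}$ and $P_n^{(m-1)}$ have no common root, the highest weight part of $\Psi$ is $c\,\zeta_+^d$ with $c\ne0$. But then $\Psi$ does not vanish at $\zeta_-=z=0$, a contradiction.
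\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
By Lemma \ref{zonal} and Theorem \ref{killing}(a), it is enough to treat a nonzero zonal flow. After a reflection we may assume $\max u>0$. Fix $0<\alpha<\max u$.

Let $\psi(r)$ be a smooth real zonal function, and set $g=\psi\sin r\,e^{i\theta}$ and $H=(u-\alpha)\sin r$. By \eqref{stream},
$$\frac{Q_\alpha(g)}{2\pi}=\int_0^\pi\big((H\psi)'\big)^2\sin r+\frac{H^2\psi^2}{\sin r}+\omega'H\psi^2\sin r\,dr.$$
From $\omega=(u\sin^2r)'/\sin r$ we get
$$(H'\sin r)'-\frac{H}{\sin r}=(\omega'+2\alpha\sin r)\sin r.$$
An integration by parts now gives
$$\frac{Q_\alpha(g)}{2\pi}=\int_0^\pi\Big((u-\alpha)^2\psi'^2-2\alpha(u-\alpha)\psi^2\Big)\sin^3r\,dr.$$
Take $\psi=\chi((u-\alpha)/\varepsilon)$, where $\chi$ is smooth, equal to $0$ on $(-\infty,0]$ and equal to $1$ on $[1,\infty)$. As $\varepsilon\downarrow0$, the function $(u-\alpha)\psi'$ stays bounded and tends to zero pointwise. Hence
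$$Q_\alpha(g)\to-4\pi\alpha\int_{\{u>\alpha\}}(u-\alpha)\sin^3r\,dr<0,$$
and Theorem \ref{main} applies.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
For the rigid rotation $U=\partial_\theta$ of the unit sphere, $Q_\alpha$ is diagonal in the spherical harmonics. Its value on the normalized harmonic of degree $n$ and order $k$ is
$$(k-\alpha)\big(n(n+1)(k-\alpha)-2k\big).$$
This is negative on an interval of length $2|k|/(n(n+1))$, so the orders $\pm k$ together contribute $2|k|/(\pi n(n+1))$ to \eqref{count}. That agrees with the two explicit Jacobi fields of \cite[Example 1]{P}, which vanish at the multiples of $\pi n(n+1)/|k|$. The sum over $k$ and $n$ diverges, so the density \eqref{count} can be infinite.
\end{example}

\begin{example}
The hypothesis on critical points in Theorem \ref{low} cannot be dropped. The shear flow $f=\cos2y$ on $(\R/2\pi\Z)^2$ has no conjugate points. Yet $h=\cos x$ satisfies $\Pi h=0$ and $\Q(h)=-3\|h\|^2$.
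\end{example}

\begin{example}\label{first}
Let $f=\cos x+c\cos y$ on $(\R/2\pi\Z)^2$, with $0<c\le1$. This is a first eigenfunction, so the Poincar\'e inequality gives $\Q\ge0$. For the same reason
$$Q_0(W)=\|\nabla(Wf)\|^2-\|Wf\|^2\ge0\qquad\text{for all }W\in\g,$$
and the M-criterion fails. If $c<1$, the level set $f=0$ consists of noncontractible closed streamlines, so Theorem \ref{killing} gives conjugate points. When $c=1$ these streamlines merge into separatrices, and neither Theorem \ref{low} nor Theorem \ref{killing} applies. Theorem \ref{main} still holds, but we do not know whether every $Q_\alpha$ is nonnegative for this flow.
\end{example}

\begin{example}\label{planar}
We construct an Arnold stable flow with conjugate points in a convex plane domain, using only \eqref{preston}. Start from $f_0=x^2+y^2/4$. In the coordinates $x=\sqrt s\cos\theta$, $y=2\sqrt s\sin\theta$, we have $f_0=s$ and $\mu=ds\wedge d\theta$. The $\theta$-average of $(x+iy)^{2j}$ is $\binom{2j}{j}(-3s/4)^j$. So some combination $H$ of $\re(x+iy)^4$ and $\re(x+iy)^6$ has average $s^2/2-s^3/3$.

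For small $\varepsilon>0$, let $M$ be the component of $\{f_0+\varepsilon H\le1\}$ containing the origin. It is smooth and strictly convex. The period of a streamline is the derivative of the enclosed area with respect to the level. Hence the angular velocity of $f_0+\varepsilon H$ on the level $c\in[\frac14,\frac34]$ is
$$u=1+\varepsilon c(1-c)+O(\varepsilon^2).$$
This is larger at $c=\frac12$ than at $c=\frac14$ or $c=\frac34$.

Now solve $\Delta f=\frac52+\delta f$ in $M$, with $f=1$ on $\partial M$. For $\delta=0$ the solution is $f_0+\varepsilon H$. For small $\delta>0$ it still has a single nondegenerate critical point, and the inequalities for $u$ persist. Thus $u$ has an interior local maximum at some $r_0$, while $\omega'>0$. Since $\gamma=\delta>0$, the flow satisfies Arnold's stability criterion.

Let $\psi$ be a bump function with $\psi(r_0)=1$, supported where $u\le u(r_0)$. For $\alpha>u(r_0)$ put $\xi=\psi/(\alpha-u)$. The first two terms of \eqref{preston} do not depend on $\alpha$. The third is $-\int\omega'\psi^2/(\alpha-u)\,dr$, which tends to $-\infty$ as $\alpha\downarrow u(r_0)$. So the flow has conjugate points.
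\end{example}

\appendix
\section{Appendix: The hexagonal case}

Here we finish Case 2 of Section \ref{torusproof}, with $a=\kappa=\frac12$ and $\delta^2=\frac34$. Let $\mathsf A,\mathsf B,\mathsf C\ge0$ be the values of $|c_k|^2$ at $(1,0)$, $(\frac12,\delta)$ and $(-\frac12,\delta)$. Put $m=\mathsf B+\mathsf C>0$. Inequality \eqref{balance} says that $\mathsf A\le m$.

Take $\sigma=L(U_1e^{ix/2})=(w+\frac i2U_1^2)e^{ix/2}$, as in Lemma \ref{tests}, and let $q=(\frac12,0)$. The Fourier coefficients of $\sigma$ are
\begin{gather*}
\hat\sigma_q=\tfrac i2R_1,\qquad\hat\sigma_{q+2k}=-\tfrac i2k_2^2c_k^2,\\
\hat\sigma_{q+k+l}=i\big[(l_2-k_2)(k\times l)-k_2l_2\big]c_kc_l\qquad(l\ne\pm k).
\end{gather*}
Grouping them by the length of the frequency gives the following table.
$$
\begin{array}{c|c|c}
j&|j|^{-2}-1&\delta^{-4}\sum|\hat\sigma_j|^2\\ \hline
(\pm1/2,0)&3&m^2+\mathsf{BC}\\
(0,\pm\delta)&1/3&\mathsf Am\\
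(\pm1,\pm\delta)&-3/7&2\mathsf Am\\
(3/2,0)&-5/9&9\,\mathsf{BC}\\
(\pm1/2,\pm2\delta)&-9/13&2\,\mathsf{BC}+(\mathsf B^2+\mathsf C^2)/4\\
(2,\pm\delta)&-15/19&\mathsf Am\\
(3/2,\pm2\delta)&-17/21&(\mathsf B^2+\mathsf C^2)/4
\end{array}
$$
The left side of \eqref{fourier}, divided by $\delta^4$, is therefore
$$3m^2-\tfrac{524}{399}\mathsf Am-\tfrac{44}{13}\mathsf{BC}-\tfrac{205}{546}(\mathsf B^2+\mathsf C^2)\ge\big(3-\tfrac{524}{399}-\tfrac{11}{13}-\tfrac{205}{546}\big)m^2>0.4\,m^2.$$
This contradicts \eqref{fourier}.

\end{document}
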